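# $B\to\rho(\omega,\phi)\eta^{(\prime)}$ decays and all-order sum rules beyond the NLO pQCD approach

Claude

*Autonomous unpublished manuscript*

## Abstract

The decays $B^+\to\rho^+\eta^{(\prime)}$ and $B^0\to\rho^0(\omega,\phi)\eta^{(\prime)}$ are known in the perturbative QCD (pQCD) approach only through part of the next-to-leading order (NLO). We derive relations among their observables that hold to all orders in the strong coupling and for arbitrary penguin amplitudes. The inputs are isospin, quark-flavor mixing, and the Zweig rule for the $V_{ub}$ part of the amplitude alone. We find that (a) the 22 branching ratios and CP asymmetries obey six sum rules, and generically no others; (b) the ratio $Br(\rho^+\eta')/Br(\rho^+\eta)$ obeys optimal upper and lower bounds, so the measured ordering $Br(\rho^+\eta')>Br(\rho^+\eta)$ requires $Br(\rho^0\eta')/Br(\rho^+\eta')\gtrsim0.10$, more than four times the NLO value; and (c) the size of CP violation in $B^0\to\phi\eta^{(\prime)}$ is fixed by $\omega$–$\phi$ mixing and measurable quantities, and is of order one for the NLO amplitudes. The bounds in (b) remain valid without the Zweig rule if the mixing angle is replaced by one ratio of tree amplitudes.

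## I. Introduction

Charmless $B$ decays with an $\eta$ or $\eta'$ in the final state receive tree, penguin and flavor-singlet contributions with unknown strong phases. Testing the standard model with them requires predictions that are stable under higher-order corrections.

The decays $B\to\rho(\omega,\phi)\eta^{(\prime)}$ were computed at leading order (LO) in the pQCD approach in Ref. [2]. Zhang and Xiao [1] added the vertex corrections, the quark loops and the chromomagnetic penguins. Further NLO terms and power corrections are collected by Chai *et al.* [3], but the NLO calculation is still incomplete. The same modes have been studied in QCD factorization [4] and in soft-collinear effective theory [5].

Reference [1] leaves three questions. First, how much can the uncalculated hard-spectator and annihilation corrections change the results? Second, can they repair the predicted ordering $Br(\rho^+\eta)>Br(\rho^+\eta')$, which is opposite to that of the measured central values? Third, do the CP asymmetries of $B^0\to\phi\eta^{(\prime)}$ really vanish?

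Flavor symmetry is an alternative to calculating order by order. The closest earlier results are the SU(3) relations for decays to $\eta^{(\prime)}$ and a pseudoscalar meson [6–8]. Chiang, Gronau and Rosner [7] predict $\pi^+\eta'$ from $\pi^+\eta$ by fixing the penguin magnitudes with SU(3) and equating two strong phases. Escribano, Matias and Virto [8] obtain sum rules after dropping the annihilation-type topologies. Both take the singlet amplitude to have the weak phase of the top penguin. Recent $U$-spin sum rules and SU(3) fits are found in Ref. [9].

In this paper we keep that assumption on the singlet amplitude. We make no use of SU(3), neglect no connected topology, and leave every strong phase free. Several ingredients are known:

- the combination of CP observables that isolates a tree amplitude [10];
- isospin triangles and the bounds that follow from them [11];
- the relation between electroweak penguin and tree operators [12];
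- $\eta'/\eta$ rate ratios as tests of mixing [13];
- $\phi$ production through $\omega$–$\phi$ mixing [14].

To our knowledge, the sum rules and optimal bounds obtained here by combining them are new.

Section II fixes the framework, and Sec. III gives the all-order form of the amplitudes. The sum rules and bounds are derived in Sec. IV and compared with the NLO results and the data in Sec. V. We summarize in Sec. VI.

## II. Theoretical framework

With $\lambda_q=V_{qb}V_{qd}^*$ and CKM unitarity, the effective Hamiltonian [16] can be written as

$$
{\cal H}_{eff}=\lambda_uQ_u-\lambda_tQ_t,\qquad 
Q_u=\frac{G_F}{\sqrt2}\sum_{i=1,2}C_i\,(O_i^u-O_i^c). \tag{1}
$$

Here $Q_t$ contains $O^c_{1,2}$ and all the QCD, electroweak and magnetic penguin operators.

We remove the phase of $\lambda_t$ from each amplitude. This also removes the $B^0$–$\bar B^0$ mixing phase. The amplitudes for $\bar B$ and $B$ decay are then

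$$
\bar A=P+e^{i\alpha}X,\qquad A=P+e^{-i\alpha}X, \tag{2}
$$

where $X=-|\lambda_u|\langle f|Q_u|\bar B\rangle$ and $P=-|\lambda_t|\langle f|Q_t|\bar B\rangle$. They are normalized so that $\Gamma=(|A|^2+|\bar A|^2)/2$ is the CP-averaged width divided by $p^3$, with $p$ the decay momentum.

The neutral final states are CP even, so $\lambda_{CP}=\bar A/A$. We write $C={\cal A}_{CP}^{dir}$ and $S={\cal A}_{CP}^{mix}$, and define $D=2\,{\rm Re}\lambda_{CP}/(1+|\lambda_{CP}|^2)$. Then $D=\pm\sqrt{1-C^2-S^2}$.

It is convenient to use the CP-even and CP-odd combinations

$$
m=\frac{\bar A+A}{2}=P+X\cos\alpha,\qquad d=\frac{\bar A-A}{2i}=X\sin\alpha . \tag{3}
$$

Substituting $\bar A=m+id$ and $A=m-id$ gives

$$
\Gamma=|m|^2+|d|^2,\qquad \Gamma D=|m|^2-|d|^2,\qquad \Gamma\,(S+iC)=2\,m\,d^* . \tag{4}
$$

For a charged mode only $\Gamma$ and $C$ are observable. The two charged and six neutral modes therefore have 22 observables.

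We make three assumptions.

**(A1) Mixing.** In the quark-flavor scheme [15], with $\eta_q,V_q=(u\bar u+d\bar d)/\sqrt2$ and $\eta_s,V_s=s\bar s$,

$$
\begin{aligned}
\eta&=\cos\theta\,\eta_q-\sin\theta\,\eta_s, & \eta'&=\sin\theta\,\eta_q+\cos\theta\,\eta_s,\\
\omega&=\cos\delta\,V_q+\sin\delta\,V_s, & \phi&=-\sin\delta\,V_q+\cos\delta\,V_s .
\end{aligned}\tag{5}
$$

The physical masses enter only through the factor $p^3$. We set $t=\tan\theta$ and $\epsilon=\tan\delta$.

**(A2) Zweig rule for $Q_u$.** Call a diagram *disconnected* if the valence lines of a final meson reach neither the weak vertex nor the $B$ meson. Such diagrams are omitted from the matrix elements of $Q_u$, as are gluonic and $c\bar c$ components of the mesons. They are all kept in the matrix elements of $Q_t$.

**(A3) Isospin.** Isospin is conserved, and $C_{7,8}$ are neglected against $C_{9,10}$ in the $\Delta I=3/2$ part of the Hamiltonian. This assumption is used only for relations involving the charged modes.

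Reference [1] works with (A1) at $\delta=0$, and its diagrams satisfy (A2). Section IV D describes what survives when (A1) and (A2) are dropped.

## III. Decay amplitudes to all orders

Take any diagram of $Q_u$ whose final state contains $\eta_s$ or $V_s$, and follow a strange valence line. Gluon and photon vertices preserve flavor. The line cannot end on $Q_u$, which contains no strange field. Nor can it end on the $B$ meson, which has no strange valence quark. It must end on a final-state $s\bar s$ meson, so the diagram is disconnected.

By (A2), $X$ therefore vanishes for all these final states. The argument does not depend on the number of loops, the twist or the factorization scheme. In particular, it covers all radiative corrections to the hard-spectator and annihilation diagrams of $Q_u$.

Equations (3) and (5) now give

$$
d(V\eta')=t\,d(V\eta),\qquad d(\phi\eta^{(\prime)})=-\epsilon\,d(\omega\eta^{(\prime)}), \tag{6}
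$$

for $V=\rho^+,\rho^0,\omega,\phi$. The amplitudes $m$ contain the penguins and obey no such relation.

For the $\rho$ modes we use the subscript $+$ for $\rho^+\eta$ and the subscript $0$ for $\sqrt2$ times the $\rho^0\eta$ amplitude. Thus $\Gamma_0=2\Gamma(\rho^0\eta)$. A prime denotes the $\eta'$ mode. The final states have $I=1$, so the phase of the $\rho^0$ can be chosen such that the $\Delta I=1/2$ amplitude cancels in $A_+-A_0$.

Up to operators with $\Delta I=1/2$, one has $O_9=\frac32O_1^u$, $O_{10}=\frac32O_2^u$ and $O_1^u=O_2^u$ [12]. The $\Delta I=3/2$ Hamiltonian is thus a single operator, and its weak factor is $e^{i\alpha}-q$ with

$$
q=-\frac32\,\frac{C_9+C_{10}}{C_1+C_2}\left|\frac{\lambda_t}{\lambda_u}\right|\simeq0.03 .
$$

Define $\tilde\alpha=\arg(e^{i\alpha}-q)\simeq\alpha+2^\circ$, $c=\cos\tilde\alpha$ and $s=\sin\tilde\alpha$. Then

$$
m_+-m_0=c\,T,\qquad d_+-d_0=s\,T , \tag{7}
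$$

where $T$ is proportional to a matrix element of $Q_u$. The primed amplitudes obey the same equations, and Eq. (6) implies $T'=tT$. It follows that

$$
\sigma\equiv m_0'-t\,m_0=m_+'-t\,m_+ \tag{8}
$$

is the same for both charge states. It is the singlet penguin amplitude.

Finally, rotate to

$$
n=c\,m+s\,d,\qquad w=s\,m-c\,d .
$$

Equations (4) and (6)–(8) become

$$
\Gamma=|n|^2+|w|^2,\qquad \Gamma C=2\,{\rm Im}(w\,n^*), \tag{9}
$$

$$
w_+=w_0\equiv w,\qquad n_+=n_0+T,\qquad w'=t\,w+s\,\sigma,\qquad n'_{+,0}=t\,n_{+,0}+c\,\sigma . \tag{10}
$$

Higher-order corrections change the complex numbers $n_0$, $w$, $T$ and $\sigma$. They do not change the form of Eq. (10).

## IV. Sum rules and bounds

### A. Neutral decays

By Eq. (4), the quantity

$$
U\equiv\Gamma\,(1-D)=\Gamma\left(1\mp\sqrt{1-C^2-S^2}\right)=2|X|^2\sin^2\alpha \tag{11}
$$

contains no contribution from $Q_t$ [10]. Equation (6) then gives four sum rules:

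$$
U(\rho^0\eta')=t^2\,U(\rho^0\eta), \tag{12}
$$

$$
U(\omega\eta):U(\omega\eta'):U(\phi\eta):U(\phi\eta')=1:t^2:\epsilon^2:\epsilon^2t^2 . \tag{13}
$$

They do not involve $\alpha$, Wilson coefficients, form factors or strong phases. The CP asymmetries of an $\eta,\eta'$ pair thus determine the ratio of its rates, up to the signs of $D$ and $D'$.

For the $\phi$ modes, put $y=\epsilon^2U(\omega\eta^{(\prime)})/\Gamma(\phi\eta^{(\prime)})$. Equation (13) states that $1-D=y$. Hence

$$
C^2+S^2=y\,(2-y),\qquad \Gamma(\phi\eta^{(\prime)})\ge\tfrac12\,\epsilon^2\,U(\omega\eta^{(\prime)}) . \tag{14}
$$

Both asymmetries vanish only at $y=0$ or $y=2$. Gronau and Rosner [14] estimated lower limits on $\phi$ rates by assuming no destructive interference with the penguin. The inequality in Eq. (14) allows any interference.

### B. Charged decays

From Eqs. (9) and (10) we have

$$
\Gamma_+-\Gamma_0=|n_+|^2-|n_0|^2,\qquad \Gamma_+C_+-\Gamma_0C_0=2\,{\rm Im}(wT^*).
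$$

Inserting the primed amplitudes gives

$$
\Gamma_+'-\Gamma_0'=t^2(\Gamma_+-\Gamma_0)+2tc\,{\rm Re}(\sigma T^*), \tag{15}
$$

$$
\Gamma_+'C_+'-\Gamma_0'C_0'=t^2(\Gamma_+C_+-\Gamma_0C_0)+2ts\,{\rm Im}(\sigma T^*). \tag{16}
$$

The last term of Eq. (15) is proportional to $\cos\tilde\alpha$, which is small in the standard model. At $\tilde\alpha=90^\circ$, Eq. (15) relates four untagged rates, however large the singlet penguin is.

For general $\tilde\alpha$, both $\sigma$ and $T$ can be expressed through observables. Choose $d_0$ real and positive. Equation (4) gives

$$
d_0=\sqrt{\frac{\Gamma_0(1-D_0)}{2}},\qquad m_0=d_0\,\frac{S_0+iC_0}{1-D_0},\qquad m_0'=t\,d_0\,\frac{S_0'+iC_0'}{1-D_0'} . \tag{17}
$$

These fix $n_0$, $w$ and $\sigma$. For the $\rho^+\eta$ mode, Eq. (9) gives the modulus and the imaginary part of $n_+w^*$. Therefore

$$
n_+=\frac1{w^*}\left[\pm\sqrt{|w|^2(\Gamma_+-|w|^2)-\tfrac14\Gamma_+^2C_+^2}-\frac i2\,\Gamma_+C_+\right],\qquad T=n_+-n_0 . \tag{18}
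$$

With Eqs. (17) and (18), Eqs. (15) and (16) are two further sum rules. They predict the rate and the direct CP asymmetry of $B^+\to\rho^+\eta'$ from the other three $\rho$ modes, up to one sign choice. Appendix B shows that the six sum rules (12), (13), (15) and (16) form a complete set.

### C. Bounds without time-dependent measurements

Define

$$
\sin^2\xi=\frac{\Gamma_0}{\Gamma_+},\qquad \sin^2\xi'=\frac{\Gamma_0'}{\Gamma_+'},\qquad \Delta=|90^\circ-\tilde\alpha| ,
$$

and suppose that none of the three angles exceeds $45^\circ$.

Write $|w'|^2=\Gamma_+'\sin^2\chi$ and $|n_+'|^2=\Gamma_+'\cos^2\chi$. The same $w'$ occurs in the neutral mode, so $|w'|^2\le\Gamma_0'$ and $\chi\le\xi'$. Equation (9) gives

$$
\left[2\,{\rm Re}(n_+'w'^*)\right]^2=\Gamma_+'^2\,(\sin^22\chi-C_+'^2).
$$

Positivity yields $|C_+'|\le\sin2\xi'$, an isospin bound of the type found in Ref. [11].

Now use $d_+'=s\,n_+'-c\,w'$, with $s=\cos\Delta$ and $|c|=\sin\Delta$:

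$$
\frac{2|d_+'|^2}{\Gamma_+'}\ \ge\ 1+\cos2\Delta\cos2\chi-\sin2\Delta\sqrt{\sin^22\chi-C_+'^2}. \tag{19}
$$

The right-hand side decreases with $\chi$, so we may replace $\chi$ by $\xi'$. For the $\eta$ mode, Eq. (4) gives

$$
2|d_+|^2=\Gamma_+(1-D_+)\le\Gamma_+\left(1+\sqrt{1-C_+^2}\right).
$$

Since $|d_+'|=t|d_+|$, we obtain

$$
t^2\,\Gamma_+\left(1+\sqrt{1-C_+^2}\right)\ \ge\ \Gamma_+'\left[1+\cos2\Delta\cos2\xi'-\sin2\Delta\sqrt{\sin^22\xi'-C_+'^2}\right]. \tag{20}
$$

A second inequality follows by exchanging $\eta\leftrightarrow\eta'$ and $t\to1/t$. Both are weakest for vanishing asymmetries. In terms of rates alone, therefore,

$$
\boxed{\ \cos^2(\xi+\Delta)\ \le\ \frac{\Gamma_+'}{t^2\,\Gamma_+}\ \le\ \frac1{\cos^2(\xi'+\Delta)}\ } \tag{21}
$$

Each of these bounds is attained, as shown in Appendix B.

For $\Gamma_+'>t^2\Gamma_+$, define $\psi$ by $\cos\psi=t\sqrt{\Gamma_+/\Gamma_+'}$. The upper bound then reads $\xi'\ge\psi-\Delta$. For $0\le\psi-\Delta\le45^\circ$ this gives

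$$
Br(B^0\to\rho^0\eta')\ \ge\ \frac{\tau_{B^0}}{2\tau_{B^+}}\;Br(B^+\to\rho^+\eta')\,\sin^2(\psi-\Delta). \tag{22}
$$

If $\Gamma_0'>\Gamma_+'/2$, Eq. (22) holds trivially, so it needs no condition on $\xi'$.

The origin of the bound is simple. The singlet penguin is nearly orthogonal in weak phase to the tree amplitude, so it hardly interferes with it in a CP-averaged rate. It can raise $Br(\rho^+\eta')$ appreciably only through its square, and that square also appears in the neutral mode.

### D. Disconnected diagrams

Disconnected diagrams of $Q_u$ do exist in QCD. They arise at order $\alpha_s^2$, and already at order $\alpha_s$ through the two-gluon component of the $\eta'$ [17, 18]. Their effect can be stated exactly. Define

$$
t_V=\left|\frac{X(V\eta')}{X(V\eta)}\right|
$$

from the full matrix elements between physical states. Two statements then hold without (A1) or (A2).

1. Equation (11) gives $U(V\eta')/U(V\eta)=t_V^2$. A violation of the neutral sum rules therefore measures the failure of (A1) or (A2), with no contamination from $Q_t$.
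2. Section IV C used only (A3) and the ratio $|d_+'/d_+|$. Equations (20)–(22) therefore hold with $t$ replaced by $t_+\equiv t_{\rho^+}$.

The amplitudes in $t_+$ are dominated by the color-allowed tree. Thus $t_+$ should be close to the ratio of the $B\to\eta'$ and $B\to\eta$ form factors, which semileptonic decays can measure. In pQCD, the gluonic term changes the $B\to\eta'$ form factor by a few percent [17]. Other approaches allow larger effects [18], so we vary $t_+$ below.

The relative corrections can be larger for $\rho^0\eta^{(\prime)}$, where the leading amplitudes partly cancel. The same is true for $\phi\eta^{(\prime)}$, where disconnected diagrams compete with the small parameter $\epsilon$.

## V. Numerical results and discussions

All numbers below are elementary evaluations of the formulas above. The inputs are listed in Appendix A.

### A. Branching ratios

The tables of Ref. [1] provide an independent check, since they were obtained without these relations. That calculation neglects the $\eta^{(\prime)}$ masses, so the expected ratio is $t^2=0.670$.

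Table I shows the comparison. We take $D<0$ for both $\omega$ modes in every column, as expected for tree dominance.

**Table I.** Ratios formed from Tables I and III of Ref. [1]. The parentheses give the uncertainty due to rounding of the printed branching ratios. The last row should equal $t^2$ only up to the $\cos\tilde\alpha$ term of Eq. (15).

| | LO | LO$_{\rm NLOWC}$ | +VC | +QL | +MP | NLO |
|---|---|---|---|---|---|---|
| $Br(\omega\eta')/Br(\omega\eta)$ | 0.55 | 0.53 | 0.78 | 0.58 | 0.60 | 0.77 |
| $-D(\omega\eta)$ | 0.316 | 0.112 | 0.793 | 0.314 | 0.504 | 0.858 |
| $-D(\omega\eta')$ | 0.750 | 0.375 | 0.559 | 0.548 | 0.688 | 0.618 |
| $U(\omega\eta')/U(\omega\eta)$ | 0.73(5) | 0.65(3) | 0.67(1) | 0.68(3) | 0.67(4) | 0.67(1) |
| $(\Gamma_+'-\Gamma_0')/(\Gamma_+-\Gamma_0)$ | 0.76 | 0.65 | 0.68 | 0.67 | 0.66 | 0.68 |

Across the five columns with NLO Wilson coefficients, $Br(\omega\eta)$ changes by almost a factor of three. The ratio of the two $\omega$ rates ranges from 0.53 to 0.78. The ratio of the $U$'s nevertheless equals 0.670 within rounding in all five.

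The LO column misses this value by 0.01 beyond rounding. Its printed entries are not quite consistent with each other: the direct and mixing-induced $\omega\eta$ asymmetries imply a total asymmetry of 55.5%, whereas 54.2% is listed.

We now restore the physical phase space and allow $\Delta\le10^\circ$. Suppose that $t_+=t$ and that each neutral $\rho$ branching ratio is below 2.5% of its charged partner. The central values of Ref. [1] are 1.9% and 2.2%. Equation (21) then gives, at any order,

$$
0.52\le\frac{Br(B^+\to\rho^+\eta')}{Br(B^+\to\rho^+\eta)}\le0.74 . \tag{23}
$$

Table II shows what a larger ratio requires.

**Table II.** Lower bounds from Eq. (22) for $\Delta\le10^\circ$. Branching ratios are in units of $10^{-6}$, and central values are used.

| $Br(\rho^+\eta)$, $Br(\rho^+\eta')$ | Bounded quantity | $t_+=t$ | $t_+=1.1\,t$ | $t_+=1.2\,t$ |
|---|---|---|---|---|
| equal | $Br(\rho^0\eta')/Br(\rho^+\eta')$ | 0.10 | 0.053 | 0.011 |
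| 7.0, 9.7 (averages [21]) | $Br(\rho^0\eta')$ | 1.7 | 1.3 | 0.89 |
| 9.9, 9.7 (BaBar [19]) | $Br(\rho^0\eta')$ | 0.94 | 0.46 | 0.06 |

We draw three conclusions.

- No connected higher-order correction can reverse the ordering of the charged modes while leaving $Br(\rho^0\eta')/Br(\rho^+\eta')$ near the NLO value of 0.022. Arbitrary charming or singlet penguins in $Q_t$ cannot do so either.
- Keeping that NLO fraction requires $t_+\ge1.17\,t$ for equal charged rates, and $t_+\ge1.38\,t$ for the averages. This would be a large Zweig violation in the dominant tree amplitude.
- For $t_+=t$, the averages require a $\rho^0\eta'$ branching ratio seventeen times the prediction of Ref. [1], and above the Belle limit of $1.3\times10^{-6}$ [20].

The last point is not a significant conflict. The errors are large, and BaBar and Belle differ on both charged modes. It does show that the three modes should be remeasured together.

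### B. CP-violating asymmetries

To test Eqs. (15)–(18), we reconstruct the $\rho^+\eta'$ mode from the other NLO results of Ref. [1]:

$$
\begin{aligned}
&Br(\rho^+\eta)=6.7\times10^{-6}, && C_+=0.019,\\
&Br(\rho^0\eta)=0.13\times10^{-6}, && (C_0,S_0)=(-0.896,\ 0.227),\\
& && (C_0',S_0')=(-0.757,\ -0.490).
\end{aligned}
$$

With $D_0=+0.382$ and $D_0'=+0.432$, Eq. (12) gives $Br(\rho^0\eta')=0.095\times10^{-6}$. The printed value is $0.10\times10^{-6}$, and no other choice of signs is compatible with it.

In units where $\Gamma_+=6.7$, and with $\tilde\alpha=101.4^\circ$ for the CKM inputs of Ref. [1], we find

$$
d_0=0.294,\quad m_0=0.108-0.426i,\quad \sigma=-0.296+0.028i,\quad w=0.164-0.418i .
$$

Equation (18) gives $n_+=0.80-2.42i$ or $n_+=-1.06+2.32i$. These lead respectively to

$$
\left(10^6Br,\ {\cal A}_{CP}^{dir}\right)(\rho^+\eta')=(4.6,\,-0.23)\quad\text{or}\quad(4.4,\,+0.25). \tag{24}
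$$

The direct calculation [1] gives $(4.6,\,-0.25)$. The first solution reproduces its rate, and its asymmetry to within 0.02, without any convolution integral. The remaining difference is somewhat larger than rounding explains.

For the $\phi$ modes, we identify the NLO amplitudes of Ref. [1] with those of the unmixed states $V_q$ and $V_s$. The $V_s$ amplitude has $d=0$, and its strong phase relative to the $V_q$ amplitude is left free. After mixing, apart from a common factor $\cos\delta$,

$$
|d|=\epsilon\sqrt{U_q/2},\qquad \Bigl|\,|m|-\sqrt{\Gamma_s}\,\Bigr|\le\epsilon\sqrt{\Gamma_q-U_q/2},
$$

where the subscripts refer to $V_q$ and $V_s$. Equation (4) gives $\sqrt{C^2+S^2}=2|m||d|/(|m|^2+|d|^2)$.

We insert $Br(V_q\eta^{(\prime)})=0.71\,(0.55)\times10^{-6}$, $Br(V_s\eta^{(\prime)})=1.1\,(1.7)\times10^{-8}$ and the NLO values of $D$ from Table I. For every value of the strong phase,

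$$
\sqrt{C^2+S^2}=
\begin{cases}
0.69\text{–}0.81, & B^0\to\phi\eta,\\
0.48\text{–}0.62, & B^0\to\phi\eta' .
\end{cases}\tag{25}
$$

These ranges use the central rates of Ref. [1], which have large errors; Eq. (14) does not depend on those rates. The vanishing asymmetries found in Ref. [1] are thus a consequence of setting $\delta=0$. A large asymmetry in these modes would not by itself indicate new physics.

## VI. Summary

We have studied $B\to\rho(\omega,\phi)\eta^{(\prime)}$ decays to all orders in the strong coupling under assumptions (A1)–(A3). The results are the following.

- The 22 observables obey the complete set of six sum rules (12), (13), (15) and (16). These are unaffected by the missing connected hard-spectator and annihilation corrections, and by any penguin amplitude in $Q_t$.
- The charged rates obey the optimal bounds (20) and (21). The ordering $Br(\rho^+\eta')>Br(\rho^+\eta)$ requires either $Br(\rho^0\eta')\gtrsim0.10\,Br(\rho^+\eta')$ or a tree ratio $t_+$ larger than $\tan\theta$. Table II quantifies the trade-off.
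- The size of CP violation in $B^0\to\phi\eta^{(\prime)}$ is given by Eq. (14). It is large for the NLO amplitudes.
- We have not computed the missing NLO kernels, and the uncertainty of the absolute rates is not reduced. For the relations above, the hadronic task that remains is to evaluate the disconnected diagrams of $Q_u$, together with meson-mass and isospin-breaking effects.

## Appendix A: Input parameters

We use $\theta=39.3^\circ$ [15], $|\delta|=3.3^\circ$ [14] and $\tau_{B^+}/\tau_{B^0}=1.076$. The physical phase-space ratio is $(p_{\rho\eta'}/p_{\rho\eta})^3=0.930$, so in Eq. (22)

$$
\cos^2\psi=0.623\,\frac{t_+^2}{t^2}\,\frac{Br(\rho^+\eta)}{Br(\rho^+\eta')} .
$$

The condition $\Delta\le10^\circ$ corresponds to $78^\circ\lesssim\alpha\lesssim98^\circ$.

The measured branching ratios, in units of $10^{-6}$, are:

| Mode | BaBar [19] | Belle [20] | Average [21] |
|---|---|---|---|
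| $\rho^+\eta$ | $9.9\pm1.2\pm0.8$ | $4.1^{+1.4}_{-1.3}\pm0.4$ | $7.0\pm2.9$ |
| $\rho^+\eta'$ | $9.7^{+1.9}_{-1.8}\pm1.1$ | $<5.8$ | $9.7\pm2.2$ |

## Appendix B: Completeness and optimality

**Completeness.** Consider any values of the 22 observables, with signs of the $D$'s, such that

- all $U>0$ and $w\ne0$;
- the square root in Eq. (18) is real;
- the six sum rules hold.

We construct amplitudes that reproduce them.

Set $d=\sqrt{U/2}$ for $\omega\eta$ and for the rescaled $\rho^0\eta$ amplitude. Define the other neutral $d$'s by Eq. (6). By Eqs. (12) and (13), every neutral mode then has $2|d|^2=U$.

Next set $m=d\,(S+iC)/(1-D)$ in each neutral mode. Since $C^2+S^2=1-D^2$, this gives $|m|^2=\Gamma(1+D)/2$, and Eq. (4) is satisfied.

Define $T$ by Eq. (18), set $T'=tT$, and define the charged amplitudes by Eq. (7). The $\rho^+\eta$ observables are reproduced by construction. The $\rho^+\eta'$ observables are reproduced because of Eqs. (15) and (16).

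Finally, $X=d/\sin\alpha$ and $P=m-X\cos\alpha$ satisfy Eqs. (6) and (7). These are the only constraints that (A1)–(A3) place on the flavor amplitudes, so no further relation follows from them.

As a check, the $\rho$ sector has 10 observables and 7 real parameters. The $\omega,\phi$ sector has 12 observables and 9 real parameters. This leaves six relations.

**Optimality.** Fix $\Gamma_+'$, $\xi'$, $C_+$ and $C_+'$, with $|C_+'|\le\sin2\xi'$ and $\xi'+\Delta<90^\circ$.

Choose $|w'|^2=\Gamma_0'$ and $n_0'=0$. Choose $n_+'$ to reproduce $\Gamma_+'$ and $C_+'$, with ${\rm Re}(n_+'w'^*)$ of the same sign as $c$. Then Eq. (19) is an equality with $\chi=\xi'$.

Set $T'=n_+'$, $T=T'/t$ and $d_+=d_+'/t$. Choose $m_+$ such that ${\rm Re}(m_+d_+^*)=0$, $|m_+|\le|d_+|$, and the asymmetry equals $C_+$. Then

$$
2|d_+|^2=\Gamma_+\left(1+\sqrt{1-C_+^2}\right),
$$

and Eq. (20) is an equality.

The $\rho^0\eta$ amplitudes defined by Eq. (7) obey $d_0=(d_+'-sT')/t=d_0'/t$, so Eq. (6) holds as well. Taking $C_+=C_+'=0$ saturates the upper bound in Eq. (21), and hence Eq. (22). Exchanging $\eta$ and $\eta'$ saturates the lower bound.
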